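\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\k {{\bf k}}
\def\r {{\bf r}}
\def\n {{\bf n}}
\def\p {{\bf p}}
\def\e {{\bf e}}
\def\f {{\bf f}}
\def\Im {\mathop{\rm Im}}
\def\Re {\mathop{\rm Re}}
\def\tr {\mathop{\rm tr}}
\def\eps {\varepsilon}

\title{Exact zero-energy spectral singularity for random matrices with
sum-rule correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zero-energy singularity in the spectrum of mechanically unstable
lattices, known from mean-field theory and simulations, is derived without
approximation. The proof covers scalar vibrations on the square and simple
cubic lattices and vector vibrations on the f.c.c. lattice. It applies to
every compactly supported force-constant density of bounded variation that
is bounded below near zero. The density of states has a logarithmic term in
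two dimensions and a square-root term in three, with amplitudes fixed by
complex elastic moduli. For the box distribution, these laws hold as soon as
negative springs are allowed, and hence also below the mean-field threshold.
\end{abstract}

\maketitle

The dynamical matrix of an instantaneous configuration of a liquid has
eigenvalues of both signs \cite{Keyes}, and translational invariance makes
each of its rows sum to zero. Its density of states (DOS) shows a sharp
feature at zero energy \cite{Wu,Sastry}. Taraskin and Elliott \cite{TE} found
the same feature in lattices with random springs of both signs. Within the
coherent potential approximation (CPA), they obtained a square-root
singularity in three dimensions and a logarithmic one in two, above a
critical disorder. They proposed that these forms are independent of the
distribution, of the lattice, and of the scalar or vector character of the
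vibrations. Schirmacher, Mossa, Bryk and Ruocco later recovered the square
root for a Gaussian elastic medium in the self-consistent Born approximation
\cite{SBR,Mossa}, and a cusp has been seen in simulations of several liquids
\cite{Jin}.

These approximations are uncontrolled, because the effect occurs at strong
disorder. The Cauchy distribution is an exception: Lloyd's argument
\cite{Lloyd} replaces each random constant by a complex number, but it relies
on the tails of that distribution. Lossless networks with elements of both
signs are known to appear dissipative from planar duality and from mean-field
models \cite{Dykhne}, whereas homogenization theory assumes coercive
coefficients from the start \cite{PV,GP,BFO}. Does the exact spectrum have
the singularity when the springs are real and bounded? In this Letter, we
prove that it does, for a wide class of distributions that includes the box
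distribution of Ref.~\cite{TE}. The main step is an exact replacement of the
real random network by a dissipative one.

Let the lattice $\Gamma$ be $\mathbb Z^d$, $d=2,3$, with scalar displacements
($q=1$ component), or the f.c.c. lattice
$\{\r\in\mathbb Z^3: r_1+r_2+r_3\ \text{even}\}$ with vector displacements
($q=3$). Denote its cell volume by $v_c$ and its nearest-neighbour bonds by
$b=(\r,\r+\n_j)$. The Hamiltonian is
\begin{equation}
H=\nabla^* t\,\nabla ,\qquad
(\nabla u)_b=\p_j\cdot(u_{\r+\n_j}-u_\r),
\label{H}
\end{equation}
where $\p_j=1$ for scalar and $\p_j=\n_j/|\n_j|$ for vector vibrations. The
force constants $t_b$ are independent, with a common density $\rho$.
{\it We assume that $\rho$ has compact support and bounded variation, and is
bounded below by a positive constant near $t=0$.} The box distribution on
$[1-\Delta,1+\Delta]$ qualifies precisely when $\Delta>1$. In all cases, the
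crystalline matrix $L=\nabla^*\nabla$ satisfies
$c|\k|^2\le L(\k)\le C|\k|^2$ throughout the Brillouin zone. Here and below,
$c$ and $C$ are positive constants that may change from line to line.

We write $\langle\dots\rangle$ for the disorder average, $\tau$ for the
averaged trace per site, and $\Im A=(A-A^*)/2i$. For $\Im\eps>0$, let
$G=(H-\eps)^{-1}$ and $F(\eps)=\tau G$, and let $G(\k,\eps)$ be the Fourier
transform of $\langle G\rangle$.

The result is the following. There is a $q\times q$ matrix $D(\xi)$,
quadratic in $\xi\in\mathbb R^d$, with $\Im D(\xi)<0$ for $\xi\ne0$, such that
\begin{equation}
\lim_{h\to0+}h\,G(\sqrt h\,\xi,hz)=[D(\xi)-z]^{-1},\qquad \Im z>0 .
\label{D}
\end{equation}
It defines, with the principal branch, a complex Debye coefficient
\begin{equation}
\kappa=\frac{v_c}{2(2\pi)^d}\int_{|\xi|=1}\tr D(\xi)^{-d/2}\,{\rm d}\xi .
\label{kappa}
\end{equation}
Near zero, the spectral measure per site has a density $g(\eps)$, which is
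continuous for $\eps\neq0$. For $d=3$, it is also continuous at zero, with
$g(0)>0$, and as $h\to0+$,
\begin{equation}
g(h)=g(0)+\Re\kappa\,\sqrt h+o(\sqrt h),\qquad
g(-h)=g(0)-\Im\kappa\,\sqrt h+o(\sqrt h).
\label{3D}
\end{equation}
For $d=2$,
\begin{equation}
g(\pm h)=\Big[\frac{\Im\kappa}{\pi}+o(1)\Big]\ln\frac1h ,\qquad
g(h)-g(-h)\to\Re\kappa .
\label{2D}
\end{equation}
For scalar vibrations, lattice symmetry and Eq.~(\ref{D}) give
$D=z_*|\xi|^2$ with $\Im z_*<0$. Thus $\kappa=1/(4\pi z_*)$ for $d=2$ and
$\kappa=1/(4\pi^2z_*^{3/2})$ for $d=3$, and the singularity is always present.
For the f.c.c. lattice with the box distribution,
Eq.~(\ref{3D}) holds for every $\Delta>1$, and $\kappa\ne0$ for almost every
such $\Delta$.

The proof starts from a geometrical property of these lattices. The bonds can
be partitioned periodically into blocks $B$ of $n$ bonds, each with a real
unit displacement field $\zeta_B$ (its {\it hidden mode}) such that
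\begin{equation}
\zeta_B=\nabla^*w_B,\qquad {\rm supp}\,w_B\subset B,\qquad
{\rm supp}\,\nabla\zeta_B=B .
\label{hidden}
\end{equation}
These conditions imply that the $\zeta_B$ are orthonormal. On $\mathbb Z^d$,
group the odd sites into pairs $\r,\r+(2,0,\dots)$. Let $B$ consist of the
$4d$ bonds meeting a pair, and let $\zeta_B=\pm1/\sqrt2$ on its two sites.
The field $w_B$ is carried by the two bonds between them.

On the f.c.c. lattice, attach to each site the body diagonal
$\e(\r)=(1,(-1)^{r_1},(-1)^{r_3})$. Then $e_1e_2=(-1)^{r_1}$,
$e_2e_3=(-1)^{r_2}$ and $e_3e_1=(-1)^{r_3}$. Hence each bond is
non-orthogonal to $\e$ at exactly one of its ends, to which we assign it. A
site receives six bonds, along $\pm\n_1,\pm\n_2,\pm\n_3$, where
$\n_1=(e_1,e_2,0)$, $\n_2=(0,e_2,e_3)$ and $\n_3=(e_1,0,e_3)$. These three
vectors form a basis of $\Gamma$ and sum to $2\e$. Since $\e$ is constant on
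each coset of $2\Gamma$, we can divide each coset into groups of eight sites
$\r+2\sum_jl_j\n_j$, $l_j\in\{0,1\}$. Let $B$ consist of the 48 bonds of a
group, and let $\zeta_B$ be proportional to $(-1)^{l_1+l_2+l_3}\e$ on its
sites. Split $\e$ into the vectors $\n_j/2$. The $\n_j$-part of $\zeta_B$ is
then a sum of four pairs of opposite collinear forces, each transmitted by
two bonds of $B$. This proves (\ref{hidden}).

We next move a single force constant into the complex plane. Write $t=x-iy$
and call $y$ the depth. Two measures on $y\ge0$ are {\it equivalent} ($\sim$)
if they give the same integral to every function holomorphic near this closed
half-plane. A finite positive measure is {\it good} if it has bounded support
and gives the set $y\le y_0$ a mass at most $Cy_0^{3/4}$ for all $y_0$. Let
$\cal G$ be the cone of measures equivalent to good ones, and let $\mu$ be the
unit mass at $t=-i$. Fix a smooth function $\phi$ with $0\le\phi\le\rho$ that
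is positive on an interval $(-x_0,x_0)$. Let $\phi_\delta$ be the measure
$\phi\,{\rm d}x$ translated to depth $\delta$. We claim that
\begin{equation}
\rho+\theta\mu-\phi_\delta\in{\cal G},\qquad C_1\mu\pm\rho\in{\cal G},
\label{bond}
\end{equation}
for every $\theta>0$, all $\delta<\delta(\theta)$, and some constant $C_1$.

To see this, let $\sigma$ be a real measure with a bounded density with
respect to area, supported in a fixed bounded set. Then
\begin{equation}
C\|\sigma\|_\infty\,\mu+\sigma\in{\cal G}.
\label{area}
\end{equation}
Indeed, $\mu$ is equivalent to the harmonic measure, seen from $-i$, of a
large half-disc whose diameter lies at depth $y_1$. The average of these
measures over $0<y_1<1/2$ is good, and a multiple of it dominates the part of
$\sigma$ at depth less than $1/2$. For the deeper part, replace both $\sigma$
and $\mu$ by their Poisson integrals on a circle enclosing them in $y>0$, and
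compare the densities by Harnack's inequality.

Put $\partial^2=\partial_x^2+\partial_y^2$. Green's identity for the function
$\phi(x)\min(y,\delta)$, cut off smoothly in $1/2<y<1$, gives
$\phi\sim\phi_\delta+\sigma$ with $\|\sigma\|_\infty\le C\delta$. Hence
$\phi+C\delta\mu-\phi_\delta\in\cal G$.

Now consider the indicator $1_I$ of an interval $I=[x_-,x_+]$ in a fixed
bounded range. With $x+iy=Re^{i\vartheta}$, let
$\Xi(x,y)=R^{4/3}\sin(\pi/6-4\vartheta/3)$ for $\vartheta\le7\pi/8$, and
$\Xi=0$ otherwise. This function is superharmonic, locally Lipschitz, and
positive for $\vartheta<\pi/8$. For small $\beta>0$, define the superharmonic
function
\begin{equation}
\Psi=\min\{\,y,\ \beta\,\Xi(x-x_-,y),\ \beta\,\Xi(x_+-x,y)\,\}.
\label{Psi}
\end{equation}
On bounded sets, $|\Psi|\le Cy$. In a thin strip $y\le2y_0$, we have
$\Psi=y1_I(x)$ except within a distance $C_\beta y_0^{3/4}$ of $x_\pm$. Let
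$\chi\ge0$ be a fixed smooth cutoff, equal to one on a large half-disc. Where
$\chi$ varies, $\Psi$ vanishes near the real axis, and elsewhere it equals
$\beta$ times a Lipschitz function. So, in $y>0$, the measure
$-\partial^2(\chi\Psi)$ is the positive measure $-\chi\partial^2\Psi$ plus an
area density of size $O(\beta)$. Let $\psi(y)$ fall smoothly from $1$ at $y_0$
to $0$ at $2y_0$, so that $\int y\psi''{\rm d}y=1$. For holomorphic $f$,
\begin{equation}
-\int(1-\psi)f\,\partial^2(\chi\Psi)
=\iint\chi\Psi\,(f\psi''+2\psi'\partial_yf)\,{\rm d}x\,{\rm d}y
=\int_If\,{\rm d}x+O(y_0^{3/4}).
\label{green}
\end{equation}
The choice $f=1$ shows that the positive measure is good, and the limit
$y_0\to0$ gives $1_I\sim-\partial^2(\chi\Psi)$. By (\ref{area}),
$1_I+C\beta\mu\in\cal G$, with all bounds uniform in $I$.

Let $\rho_1\ge0$ have compact support and bounded variation. Slicing along
its level sets expresses it as an integral of indicators of intervals,
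against a positive measure whose mass is half the total variation. Hence
$\rho_1+\theta\mu\in\cal G$ for every $\theta>0$. Taking $\rho_1=\rho-\phi$
gives the first claim in (\ref{bond}), and $\rho_1=\rho$ gives the second with
the plus sign. For the minus sign, replace $\mu$ by the harmonic measure of a
large half-disc with real diameter. The part on the arc is good. On the
diameter, a multiple of it minus $\rho$ is a function $\rho_1$ of the above
kind.

For the $n$ bonds of a block, let $\cal C$ be the cone of measures equivalent
to finite sums of products of good measures. When
$(C_1\mu)^{\otimes l}-\rho^{\otimes l}$ is expanded in the measures
$C_1\mu\pm\rho$, all the coefficients are non-negative. Therefore any product
of $n$ factors $\rho$ and $\mu$ can be subtracted from $C\mu^{\otimes n}$
without leaving $\cal C$. Multiplying out $(\rho+\theta\mu)^{\otimes n}$ and
using (\ref{bond}), we obtain
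\begin{equation}
\rho^{\otimes n}+C_2\theta\,\mu^{\otimes n}-\alpha\in{\cal C},\qquad
\alpha=\phi_\delta^{\otimes n},
\label{debt}
\end{equation}
with $C_2$ independent of $\theta\le1$. It remains to remove the term
$C_2\theta\mu^{\otimes n}$, and this is where the hidden mode enters.

Drop the index $B$ and put $\ell=\nabla\zeta\in\mathbb R^n$, so that
$w\cdot\ell=1$. Allow the block to have a complex symmetric matrix $a$ of
force constants, in place of ${\rm diag}(t_b)$. Eliminating a massless hidden
mode leaves the quadratic form
\begin{equation}
\Phi(a)[v]=v^Tav-\frac{(\ell^Tav)^2}{\ell^Ta\ell},\qquad v\in w^\perp .
\label{Phi}
\end{equation}
If $\Im a<0$, this Schur complement belongs to the convex domain $\cal S$ of
complex symmetric forms on $w^\perp$ with negative definite imaginary part.
Every $\Lambda\in\cal S$ is obtained in this way, from the matrix whose form
at $v+\lambda\ell$ is $\Lambda[v]-i\lambda^2$. Put $\Lambda_*=\Phi(-i)$. The
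central inequality is
\begin{equation}
\int U(\Phi(t))\,{\rm d}\alpha(t)\ \ge\ c_0\,U(\Lambda_*)
\label{harnack}
\end{equation}
for all non-negative pluriharmonic functions $U$ on $\cal S$ and all small
$\delta$, with $c_0>0$ {\it independent of} $\delta$.

Suppose that it fails. Then there are $\delta_l\to0$ and $U_l$ with
$U_l(\Lambda_*)=1$ for which the left side tends to zero. By Harnack's
theorem, a subsequence converges locally uniformly to some $U$ with
$U(\Lambda_*)=1$. Put $V=U\circ\Phi$. For a positive harmonic function $u$ of
one variable, Poisson's formula gives $\int u\,{\rm d}\phi_y\le Cu(-i)$ and
$|\int u\,{\rm d}\phi_y-\int u\,{\rm d}\phi_{y'}|\le C(y+y')u(-i)$ for
$y,y'<1$. Apply this to $U_l\circ\Phi$, one variable at a time, and pass to
the limit:
\begin{equation}
0\le\int V(x-iy)\prod_b\phi(x_b)\,{\rm d}x_b\le C\sum_by_b .
\label{vanish}
\end{equation}
We now use the reflection form of the edge-of-the-wedge theorem \cite{Rudin}.
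It states that if the imaginary part of a function holomorphic in a product
of half-planes tends to zero, as a distribution, on a real open cube, then
the function extends holomorphically across that cube. By (\ref{vanish}), this
applies to $V$ on $(-x_0,x_0)^n$. So, for each vector $X$ with positive
entries,
\begin{equation}
V(-ihX)=h\sum_b\gamma_bX_b+O(h^2),\qquad \gamma_b\ge0 .
\label{slope}
\end{equation}
Take $X={\bf 1}$, and then increase one entry $X_b$ by an arbitrary $K>0$. For
real $v$, we have
$\Phi(X)[v]=\min_\lambda\sum_{b'}X_{b'}(v_{b'}+\lambda\ell_{b'})^2$. Since
$\ell_b\ne0$, we may choose $\lambda$ to cancel the term $b$. Thus
$\Phi({\bf 1})\le\Phi(X)\le C$, uniformly in $K$. Also
$\Phi(-ihX)=-ih\Phi(X)$, and dilations preserve $\cal S$. Harnack's inequality
for $U(h\,\cdot)$ therefore gives $V(-ihX)\le CV(-ih{\bf 1})$, with $C$
independent of $h$ and $K$. By (\ref{slope}),
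$K\gamma_b\le C\sum_{b'}\gamma_{b'}$ for every $K$, so all the $\gamma_b$
vanish. But Harnack's inequality for the function $t\mapsto V(t{\bf 1})$ gives
$V(-ih{\bf 1})\ge h$ for $h<1$. This contradiction proves (\ref{harnack}).

Choose $\theta$ with $C_2\theta\le c_0/8$, and then fix a sufficiently small
$\delta$. We convert (\ref{harnack}) into an identity by an argument familiar
from the theory of representing measures \cite{Bishop}. There is a compact
convex set ${\cal K}\subset\cal S$ such that the functional
$\int U\circ\Phi\,{\rm d}\alpha-\frac12c_0U(\Lambda_*)$ is non-negative on all
pluriharmonic polynomials that are non-negative on $\cal K$. Otherwise,
normalized counterexamples on an exhaustion of $\cal S$ would have a limit
violating (\ref{harnack}). By the Riesz extension theorem, this functional is
represented by a positive measure $\alpha'$ on $\cal K$. Polynomial
approximation on convex sets then gives
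\begin{equation}
\int f(\Phi(t))\,{\rm d}\alpha=\tfrac12c_0f(\Lambda_*)+\int f\,{\rm d}\alpha'
\label{repay}
\end{equation}
for every $f$ holomorphic on $\cal S$.

To use this identity at non-zero energy, give each hidden mode a mass $m_B$,
whose physical value is $1$. With $a=\bigoplus_Ba_B$, define
\begin{equation}
\begin{gathered}
\tilde G=(\nabla^*a\nabla-\eps M)^{-1}=(\nabla^*A_\eps\nabla-\eps)^{-1},\\
M=1+\sum_B(m_B-1)\zeta_B\zeta_B^T,\qquad
A_\eps=\bigoplus_B\big[a_B-\eps(m_B-1)w_Bw_B^T\big].
\end{gathered}
\label{Gtilde}
\end{equation}
Let $Z$ be the closed span of the hidden modes. Consider a matrix element
$f=(v,M\tilde Gv')$, where either $v,v'\perp Z$ or $v=v'=\zeta_{B'}$. Regard it
as a function of the data $(a,m)$ of one block $B$, with $\Im\eps>0$ and
$\Im A_\eps\le0$ on all the other blocks. It has three properties.
(i) For $m=1$ and $a={\rm diag}(t_b)$, it is holomorphic near the closed
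half-planes $y_b\ge0$.
(ii) For $a$ in a given compact subset of $\Im a<0$ and small $|\eps|$, it is
holomorphic in $m$ near the disc $|m|\le4$.
(iii) For $m=0$, it is a holomorphic function of $\Phi(a)\in\cal S$ alone.
The last property holds because the other blocks annihilate $\zeta_B$, so that
the Schur complement of $\zeta_B$ involves $a$ only through (\ref{Phi}). The
element with $v=v'=\zeta_B$ vanishes at $m=0$.

By (ii) and Poisson's formula on the circle $|m|=3$, a unit mass at $m=1$ can
be replaced by half a unit at $m=0$ plus a positive measure on that circle.
The same holds with $0$ and $1$ interchanged, on the circle $|m-1|=3$. Apply
the first replacement to $\alpha$, then use (\ref{repay}) at $m=0$, and apply
the second replacement to the resulting mass at $a=-i$. This turns $\alpha$
into $\frac18c_0\,\mu^{\otimes n}$ at $m=1$, plus a positive measure on a
compact subset of $\{\Im a<0,\ |m|\le4\}$. The first term covers the extra
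term in (\ref{debt}).

Consequently, $\rho^{\otimes n}$ can be replaced by a {\it positive} measure
that does not depend on $\eps$. Its mass is one, because constants also
satisfy (i)--(iii). It is a mixture of products of good measures, with $m=1$,
and of uniformly dissipative blocks. Replace the blocks one after another,
independently. For fixed $\Im\eps>0$, strong resolvent convergence allows the
passage to infinitely many blocks. Thus there is an $\eps_0>0$ such that, for
$\Im\eps>0$ and $|\eps|<\eps_0$, the averages of $G$ and $M\tilde G$ have the
same matrix elements of the above two kinds. In particular,
\begin{equation}
F(\eps)=\tau(M\tilde G).
\label{exact}
\end{equation}
From now on, we also translate the pattern of blocks at random, which makes
the new medium stationary and ergodic under $\Gamma$.

In this medium, $A_\eps$ is bounded and $-\Im A_\eps\ge{\rm diag}(y_b)$. Here
$y_b>0$ is the depth of the bond, or a constant in a uniformly dissipative
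block. The probability that $l$ given bonds all have $y_b\le y_0$ is at most
$C^ly_0^{3l/4}$. Weakly dissipative bonds can be bypassed, as in the theory of
random conductances \cite{BKM}. For each $b$, there are $\nu$ disjoint sets of
nearby bonds, one of them $\{b\}$, such that $(\nabla u)_b$ is a linear
combination of the extensions in each set. On $\mathbb Z^d$, the plaquettes
containing $b$ give $\nu=2d-1$. On the f.c.c. lattice, a planar hexagon with
its six spokes carries a self-stress involving all twelve bonds. The bond $b$
lies on the rims of four such wheels, centred at the four common neighbours of
its ends. They share no other bond, so $\nu=5$.

Let $y_b^*$ be the largest, over these $\nu$ sets, of the least depth in the
set. Then ${\rm Prob}(y_b^*\le y_0)\le Cy_0^{3\nu/4}$, and $3\nu/4>d$ in each
case. Let $W$ be the diagonal matrix that equals
$\max(1,\max_{b\in B}1/y_b^*)$ on block $B$. It commutes with $A_\eps$, and
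\begin{equation}
-\Im(u,\nabla^*A_\eps\nabla u)\ge c\,\|W^{-1/2}\nabla u\|^2,\qquad
\langle W_b^p\rangle<\infty\quad\text{for some }p>d .
\label{coercive}
\end{equation}

This gives a bound that is uniform up to the real energy axis. Put
$h=|\eps|$ and $G_0=(-iL-\eps)^{-1}$, so that
$|G_0(\k)|\le C/(|\k|^2+h)$. By (\ref{coercive}), the operator
$W^{-1/2}\nabla\tilde G\nabla^*W^{-1/2}$ has norm at most $1/c$. Using the
resolvent identity twice, we find
\begin{equation}
\tilde G=G_0+G_0\nabla^*W^{1/2}\,T\,W^{1/2}\nabla G_0,\qquad\|T\|\le C .
\label{factor}
\end{equation}
(At fixed $\eps$, one may cap $W$ at $1/\Im\eps$, using the damping
$\Im\eps\,\|u\|^2$, so that every factor is bounded.) The norms
$\|A\|_l=(\tau|A|^l)^{1/l}$ obey H\"older's inequality \cite{FK}. Let $\Pi_N$
project onto $|\k|\ge N\sqrt h$, and put $Y=\nabla G_0\Pi_NG_0^*\nabla^*$. Since
$W$ is diagonal and $Y$ is deterministic, we have, as in the
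Kato--Seiler--Simon inequality,
\[
\|W^{1/2}\nabla G_0\Pi_N\|_4^4=\tau(WYWY)
\le\max_b\langle W_b^2\rangle\,\tau(Y^2)
\le C\int_{|\k|\ge N\sqrt h}\frac{{\rm d}\k}{(|\k|^2+h)^2}.
\]
The same integral bounds $\|G_0\Pi_N\|_2^2$, and it is at most
$C(1+N)^{d-4}h^{d/2-2}$. The left factor in (\ref{factor}) is estimated in the
same way with $N=0$. Therefore
\begin{equation}
\|\tilde G\Pi_N\|_2\le C(1+N)^{(d-4)/4}h^{d/4-1},\qquad
|F'(\eps)|=|\tau(M\tilde GM\tilde G)|\le C|\eps|^{d/2-2}.
\label{bound}
\end{equation}

We now identify the contribution of long waves. The argument adapts
stochastic homogenization \cite{PV}, in the form developed for degenerate
systems \cite{BFO}. Put $s=2p/(p+1)$ and $s'=s/(s-1)$, so that
$1/s-1/s'<1/d$. Call a stationary bond field $X$ {\it harmonic} if
$\langle|X|^s\rangle<\infty$, if $X$ agrees with some $\nabla\varphi$ on each
finite set of bonds, and if $\nabla^*aX=0$. Its mean is a vector indexed by
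the bond direction $j$. Every harmonic field satisfies
\begin{equation}
-\Im\,\overline{\langle X\rangle}\cdot\langle aX\rangle
\ \ge\ \sum_j\langle y_j|X_j|^2\rangle .
\label{energy}
\end{equation}
To prove this, write $X=\nabla\varphi$ on a ball of radius $2R$, and
interpolate $\varphi$ piecewise linearly. On each cell, the gradient of the
interpolant is bounded by the values of $X$ on the edges. For the f.c.c.
lattice, this holds for the symmetrized gradient, since its tetrahedra and
octahedra are rigid. Subtract a constant or a rigid motion from $\varphi$. The
ergodic theorem and the Poincar\'e or Korn inequality then bound
$\varphi(R\r)/R$ in $W^{1,s}$ of the unit ball. By Rellich's theorem, a
subsequence converges in $L^{s'}$ to a field whose strains along the bonds are
$\langle X_j\rangle$. Meanwhile, the rescaled $aX$ converges weakly in $L^s$
to its mean. Test $\nabla^*aX=0$ with $\chi(\r/R)\varphi$, where $\chi\ge0$ is
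smooth and supported in the unit ball, and integrate by parts in the limit:
\[
v_cR^{-d}\sum_b\chi(\r_b/R)\,\overline{X_b}\,(aX)_b\ \to\
\overline{\langle X\rangle}\cdot\langle aX\rangle\int\chi .
\]
Making $\chi$ constant on each block changes the left side by at most
$CR^{-d-1}(\sum|X_b|^s)^{2/s}$, with the sum over the ball. This is
$O(R^{2d/s-d-1})$ and tends to zero. Taking imaginary parts and using the
ergodic theorem gives (\ref{energy}). In particular, a harmonic field is
determined by its mean. So $\langle aX\rangle={\sf C}\langle X\rangle$ defines
a linear map $\sf C$ on the space of possible means.

Fix $z$ with $\Im z>0$, a polarization $\f$, and $\k=\sqrt h\,\xi$. Let
$u=h\tilde G(hz)e^{i\k\cdot\r}\f$. The fields $v_h=e^{-i\k\cdot\r}u$ and
$X_h=h^{-1/2}e^{-i\k\cdot\r}\nabla u$ are stationary. Multiply the equation
for $u$ by $\bar u$, average, and take the imaginary part. This bounds
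$\langle|v_h|^2\rangle$ and $\langle|X_h|^2/W\rangle$, and hence
$\langle|X_h|^s\rangle$ by H\"older's inequality. Take weak limits $v$ and $X$
along a subsequence. Then $\nabla v=0$, so $v$ is a constant vector, by
ergodicity and the positivity of $L(\k)$. The field $X_h$ differs from a
gradient of mean zero by a term that tends weakly to $iE_\xi v$, where
$(E_\xi v)_j=(\xi\cdot\n_j)(\p_j\cdot v)$. Also $A_{hz}\to a$ uniformly, and
the phase differences within a block tend to zero. The equation for $u$,
multiplied by $\sqrt h$, thus shows that $X$ is harmonic, while its average
gives
\begin{equation}
\langle X\rangle=iE_\xi v,\qquad -iE_\xi^T\langle aX\rangle-zv=\f .
\label{limit}
\end{equation}
If $v=0$, then $X=0$ and so $\f=0$. Hence, along a common subsequence for a
basis of polarizations, $v$ ranges over all of $\mathbb C^q$, and $\sf C$ is
defined on the range of every $E_\xi$. Equation (\ref{limit}) becomes
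$(D-z)v=\f$, with $D(\xi)=E_\xi^T{\sf C}E_\xi$. By (\ref{energy}),
$\Im D(\xi)<0$ for $\xi\neq0$. The limit is therefore independent of the
subsequence.

By (\ref{hidden}), the component of a plane wave in $Z$ is $O(|\k|)$. Moreover,
$hG$ and $h\tilde G$ have norms at most $1/\Im z$. So the averages of $hG$,
$h\tilde G$ and $hM\tilde G$ have the same limit between long plane waves. This
proves (\ref{D}).

The singularity now follows. Split the trace in (\ref{exact}) at
$|\k|=N\sqrt h$, with $\eps=hz$. After rescaling, the long-wave part converges
by (\ref{D}) and bounded convergence, and so does its $z$-derivative, by
Vitali's theorem. By (\ref{bound}), the derivative of the short-wave part
contributes at most $C_z(1+N)^{(d-4)/4}h^{d/2-2}$ to $F'$. Letting $h\to0$ and
then $N\to\infty$, and doing the radial integral, we obtain
\begin{equation}
h^{2-d/2}F'(hz)\to\frac{v_c}{(2\pi)^d}\int\tr\,[D(\xi)-z]^{-2}{\rm d}\xi
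=\begin{cases}\frac\pi2\kappa\,(-z)^{-1/2},&d=3,\\ -\kappa/z,&d=2.\end{cases}
\label{Fprime}
\end{equation}
The bound (\ref{bound}) shows that $F$ extends continuously to the real axis
away from zero, and also to zero if $d=3$. It also gives $hF(ih)\to0$, which
excludes an atom at zero. Thus $g=\Im F/\pi$ is the DOS. The same bound allows
us to integrate (\ref{Fprime}) along the imaginary axis, and then along the
arcs $|\eps|=h$ all the way to $\pm h$. For $d=3$, this gives
$F(\eps)=F(0)-\pi\kappa(-\eps)^{1/2}+o(|\eps|^{1/2})$. For $d=2$, it gives
$F(\pm h)=[\kappa+o(1)]\ln(1/h)$ and $F(h)-F(-h)\to i\pi\kappa$. The imaginary
parts are Eqs.~(\ref{3D}) and (\ref{2D}).

To show that $g(0)>0$, fix the pattern of blocks and take a unit vector
$v\perp Z$ supported at one site. With $u=\tilde G(ih)v$, we have
$1=(\nabla v,A_{ih}\nabla u)-ih(v,u)$. The average of the last term is
$-ih\langle(v,Gv)\rangle$, whose modulus is at most $[h\Im F(ih)]^{1/2}$ and
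tends to zero. So the mean of $\sum|(\nabla u)_b|$, over the blocks adjoining
that site, is bounded below. The Cauchy--Schwarz inequality and
(\ref{coercive}) then give
$c\le\Im\langle(v,u)\rangle=\Im\langle(v,Gv)\rangle\le\Im F(ih)$.

Finally, on the f.c.c. lattice, different directions and polarizations might
cancel in (\ref{kappa}). Let $t_b$ be uniform on $[-1,1]$, and replace it by
$t_b+\lambda$. For real $0<\lambda<1$, this is a rescaled box distribution
with $\Delta=1/\lambda$. For $\Im\lambda<0$, the medium is already
dissipative, and the homogenization argument applies directly. The functions
$\lambda\mapsto hG(\sqrt h\,\xi,ih)$ are holomorphic and bounded by one on the
closed lower half-plane. They converge to $(D_\lambda-i)^{-1}$ both in its
interior and on the interval $(0,1)$. Their boundary values converge weakly to
those of the holomorphic limit. By Fatou's theorem, $D_\lambda$ for almost
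every $\lambda\in(0,1)$ is thus the non-tangential limit of $D_\lambda$ from
below, and the same holds for $\kappa(\lambda)$. At $\lambda=-i$, the force
constants lie within an angle $\pi/4$ of the negative imaginary axis. So do
the eigenvalues of $D$, by the usual identity
$\bar v\cdot Dv=\sum_j\langle(t_j+\lambda)|X_j|^2\rangle$ for uniformly
coercive media. Their $-3/2$ powers lie in one open half-plane, so
$\kappa(-i)\neq0$. By Privalov's uniqueness theorem \cite{Koosis}, the
boundary values of this non-zero holomorphic function vanish only on a set of
measure zero. This completes the proof.

For scalar vibrations, the singular terms in (\ref{3D}) and (\ref{2D}) have
exactly the form given in Ref.~\cite{TE}, with the CPA field replaced by the
true modulus $z_*$. In particular, the criterion $\arg z=-\pi/3$ proposed
there, for the change from a monotonic DOS to a peak, is exact in terms of
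$z_*$. The threshold, however, is different. For the f.c.c. model, the CPA
keeps the singularity at the lower band edge up to $\Delta_*\simeq1.3$
\cite{TE}. The exact threshold is $\Delta=1$: for $\Delta\le1$ the matrix $H$
is non-negative, whereas for every $\Delta>1$ we have $g(0)>0$ and
$\Im D<0$. We have not computed $D$ or estimated these quantities, which may
be very small just above the threshold.

The proof has other limits. It does not exclude a null set of values of
$\Delta$ at which $\kappa$ vanishes on the f.c.c. lattice. It does not cover
the linear chain, where a bond cannot be bypassed. Nor does it cover liquids,
whose force constants are correlated through the atomic positions.

In conclusion, the zero-energy singularity belongs to the exact spectrum of
these unstable lattices, and its form is the same for all distributions in the
class considered. Two facts produce it. Hidden modes make a real network with
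springs of both signs equivalent, on average, to a dissipative one. The sum
rule confines this dissipation to the elastic moduli, so that long waves
retain a Debye law, now with a complex coefficient. Whether a comparable
construction exists for topologically disordered systems remains open.

\end{document}
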